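# Betti Cones of Stanley-Reisner Ideals are Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Boij-Söderberg theory describes the cone generated by the Betti diagrams of graded modules, and supplies a fast algorithm for decomposing its elements. Carey and Katzman have asked for a counterpart of this theory for Stanley-Reisner ideals. We show that, in several precise senses, there is none.

No algorithm decides whether a linear inequality between Betti numbers holds for all Stanley-Reisner ideals, even if only one fixed finite set of Betti numbers may appear. No algorithm decides membership in the cone generated by their diagrams, truncated at a fixed large degree. The linear images of faces of these truncated cones are exactly the recursively enumerable cones. When the number of variables is part of the input, both decision problems are intractable unless P = NP. All of these results hold over every field, and also for edge ideals.

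## 1. Introduction

We work over a fixed field $\mathbb K$ of any characteristic. A graded ideal $I$ of $R=\mathbb K[X_1,\dots,X_n]$ has a minimal free resolution with $i$th term $\bigoplus_d R(-d)^{\beta_{i,d}}$, and the exponents form its *Betti diagram* $\beta(I)$.

For graded modules, the cone generated by these diagrams is completely understood [1, 2, 5, 6]. Its extremal rays are spanned by pure diagrams, which are described for all $n$ at once, and a greedy algorithm tests membership. For edge ideals with linear resolutions, Engström and Stamps [7] classified the diagrams themselves.

Carey [3] studied the cones $\mathcal C_n\subseteq\mathcal D_n$ generated by the diagrams of edge ideals and of Stanley-Reisner ideals in $R$. He found their dimensions and linear spans, showed that $\mathcal D_n$ can have extremal rays which are not pure, and posed the problem of finding the extremal rays and defining halfspaces [3, Section 7.4]. Carey and Katzman [4] take a Boij-Söderberg theory for Stanley-Reisner ideals as their guiding problem, while doubting that a full solution is possible. Inequalities on these cones also have applications in extremal graph theory [11]. The question is therefore:

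*Which linear inequalities hold between the Betti numbers of Stanley-Reisner ideals, and which tables are positive combinations of their diagrams?*

For a single value of $n$ one can answer this by enumeration. A theory should treat all $n$ together. So let $\beta^{\le D}(I)$ be the finite vector of Betti numbers $\beta_{i,d}(I)$ with $d\le D$. Let
$$\mathcal C^{\le D}\subseteq \mathcal D^{\le D}$$
be the rational convex cones generated by these vectors, for edge ideals and for Stanley-Reisner ideals respectively, in any number of variables. By a *form* we mean a finite integer combination $\Lambda=\sum a_{i,d}\beta_{i,d}$. Its *degree* is the largest $d$ which occurs.

We show that neither half of the question has an algorithmic answer. To our knowledge, no hardness result for these cones has appeared before.

The idea of reducing Hilbert's tenth problem to linear inequalities between graph statistics is due to Ioannidis and Ramakrishnan [15], and was extended to densities by Hatami and Norine [13]. In those problems the count of any chosen subgraph is available. A Betti number instead adds together the homology of all induced subcomplexes of one size. Most of our work goes into controlling an arbitrary complex through these sums alone.

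The results are arranged as follows.

**Section 2: Background Material.** We collect the results that we use from the literature.

**Section 3: Key Tools.** We encode polynomials in the diagrams of unions of cycles, and show that these diagrams generate a face.

**Section 4: Faces of Betti Cones.**

- Theorem 4.1 states that the linear images of faces of the truncated cones are exactly the recursively enumerable cones.
- Theorem 4.2 states that membership in $\mathcal C^{\le D}$ and $\mathcal D^{\le D}$ is undecidable for all large $D$.
- Theorem 4.3 gives hardness results for the cones $\mathcal C_n$ and $\mathcal D_n$.

**Section 5: Linear Inequalities.**

- Theorem 5.1, our main result, states that no algorithm decides whether a form of bounded degree is nonnegative on all edge ideals, or on all Stanley-Reisner ideals.

**Section 6: Future Directions.** We list some questions which remain open.

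## 2. Background Material

### 2.1 Results from Algebra and Combinatorics

Our complexes are finite and nonvoid. They may have *missing vertices*, that is, minimal nonfaces of size one. If $\Delta$ has vertex set $V$, we regard $\operatorname{link}_\Delta\sigma$ as a complex on $V-\sigma$. A graph $G$ stands for its independence complex $\operatorname{Ind}(G)$, whose Stanley-Reisner ideal is the edge ideal of $G$. We write disjoint unions of graphs additively. The set $\mathbb N$ contains $0$, and $|\mathbf z|$ is the sum of the coordinates of $\mathbf z\in\mathbb N^k$.

Hochster's Formula [14] states that
$$\beta_{i,d}(I_\Delta)=\sum_{|U|=d}\dim_{\mathbb K}\widetilde H_{d-i-2}(\Delta_U),$$
where $\Delta_U$ is the subcomplex induced on $U$.

**Definition 2.1.** The *Betti polynomial* of $\Delta$ is
$$P_\Delta=1+\sum_{i,d}\beta_{i,d}(I_\Delta)\,u^{d-i-1}t^d=\sum_{U,r}\dim_{\mathbb K}\widetilde H_{r-1}(\Delta_U)\,u^rt^{|U|}.$$
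The monomial $u^rt^d$ has *degree* $d$, *row* $r$ and *homological degree* $d-r$. We say that $U$ *contributes* $u^rt^{|U|}$ if $\widetilde H_{r-1}(\Delta_U)\ne0$.

We apply forms to polynomials in $u,t$ through their coefficients, and write $\succeq$ for coefficientwise inequality. We use three standard facts freely.

1. Betti polynomials are multiplicative under joins of complexes, and so under disjoint unions of graphs. A missing vertex gives a factor $1+t$.
2. A contributing set $U$ is a union of minimal nonfaces, since otherwise $\Delta_U$ is a cone. Its total contribution is at most $2^{|U|}$. The vector $\beta^{\le D}(I_\Delta)$ depends only on the minimal nonfaces of size at most $D$.
3. If the minimal nonfaces of $\Delta_U$ partition $U$ into $h$ parts, then $U$ contributes a monomial of homological degree $h$.

**Lemma 2.2.** Suppose $U$ contributes a monomial of homological degree $h$ in $\operatorname{link}_\Delta\sigma$. Then, for some $\sigma'\subseteq\sigma$, the set $U\cup\sigma'$ contributes a monomial of homological degree $h$ in $\Delta$.

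*Proof.* For a vertex $v$, the Mayer-Vietoris sequence gives an exact sequence
$$\widetilde H_r(\Delta_{U\cup\{v\}})\to\widetilde H_{r-1}((\operatorname{link}_\Delta v)_U)\to\widetilde H_{r-1}(\Delta_U).$$
Now use induction on $|\sigma|$. ∎

**Theorem 2.3** (Kozlov [18]). The independence complex of the path on $m$ vertices is contractible if $m=3r+1$, and homotopy equivalent to $S^{r-1}$ if $m\in\{3r-1,3r\}$. The independence complex of the cycle $C_m$ is homotopy equivalent to $S^{r-1}$ if $m=3r\pm1$, and to $S^{r-1}\vee S^{r-1}$ if $m=3r$.

A *sunflower* is a family of sets $\sigma\cup A_1,\dots,\sigma\cup A_L$ in which the *core* $\sigma$ and the nonempty *petals* $A_j$ are pairwise disjoint.

**Lemma 2.4** (Erdős-Rado [8]). Any family of more than $d!\,L^d$ sets of size $d$ contains a sunflower with $L+1$ petals.

### 2.2 Results from Logic and Optimisation

**Theorem 2.5** (Davis-Putnam-Robinson-Matiyasevich, see [19]). Every recursively enumerable subset of $\mathbb N^m$ is the projection of the zero set in $\mathbb N^{m+l}$ of an integer polynomial, for some $l$.

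We fix a set $\mathcal H\subseteq\mathbb N$ which is recursively enumerable but not decidable. We also fix an integer polynomial $E$ such that $a\in\mathcal H$ if and only if $E(a,z_1,\dots,z_l)=0$ has a solution in $\mathbb N^l$.

**Theorem 2.6** (Yudin-Nemirovskii, see [12, Section 4.3]). Suppose a convex body is given by a membership oracle, together with a ball inside it and a ball containing it. The minimum of a linear function on the body can be found to within $\varepsilon$ in oracle time polynomial in the size of the data and $\log(1/\varepsilon)$.

**Theorem 2.7** (Kaibel-Weltge [17], after [10]). Any polyhedron which maps linearly onto the *correlation polytope* $\operatorname{conv}\{\mathbf z\mathbf z^T:\mathbf z\in\{0,1\}^k\}$ has at least $1.5^k$ facets.

A *face* of a convex cone is a subcone which contains both $v$ and $v'$ whenever these lie in the cone and $v+v'$ lies in the subcone. We call a list of forms *lexicographically nonnegative* if, on every complex, its first nonzero value (if there is one) is positive. The common zeros of such a list in any of our cones form a face. This face is generated by those generating diagrams on which the whole list vanishes.

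## 3. Key Tools

### 3.1 Diagrams of Paths and Cycles

The Betti numbers of paths and cycles were computed by Jacques [16]. We need them in terms of
$$x=ut^2,\qquad y=ut^3,\qquad w=x+y.$$

Give a tile of length one weight $1$, and a tile of length three weight $w$. Let $q_m(w)$ be the total weight of the tilings of $m$ labelled points on a line, and $p_m(w)$ that of $m\ge3$ labelled points on a circle. A tile is specified by its length and its first point, so $p_3=1+3w$. Both polynomials have constant term $1$, and
$$p_m=1+mw+\cdots,\qquad p_m,\ q_m\succeq(1+w)^{\lfloor m/3\rfloor}.\tag{3.1}$$

**Lemma 3.1.** The path on $m\ge2$ vertices has Betti polynomial $q_m(w)+x\,q_{m-2}(w)$. For cycles,
$$P_{C_m}=p_m(w)+\begin{cases}xy^{r-1}&\text{if }m=3r-1,\\-y^r&\text{if }m=3r,\\ ty^r&\text{if }m=3r+1.\end{cases}$$

*Proof.* Record a set of vertices as a word in $0$ and $1$. For a path, append a final $0$. By Theorem 2.3, a maximal run of ones gives a factor $y^j$, $0$ or $xy^j$ according as its length is $3j$, $3j+1$ or $3j+2$.

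So, apart from the full vertex set of a cycle, the contributing words are exactly those which can be cut into blocks $0$, $110$ and $111$. The cutting is unique, and the blocks give factors $1$, $x$ and $y$.

For a path the last block is $0$ or $110$, which gives the first formula. For a cycle, $p_m(w)$ counts all cuttings. If $m=3r$, we must subtract $3y^r$ for the three cuttings which use only $111$. In every case we then add the contribution of the full vertex set, which is $xy^{r-1}$, $2y^r$ or $ty^r$ respectively. ∎

Since $w$ vanishes at $t=-1$, it is natural to take alternating sums along rows. Define
$$\chi_r=\sum_{i=0}^{3r-1}(-1)^i\beta_{i,i+r+1},$$
a form of degree $4r$. We say that the cycles $C_{3r-1}$, $C_{3r}$ and $C_{3r+1}$ have *type* $r$, and that a path with at least one edge has type $1$.

**Corollary 3.2.** If $G$ has maximum degree at most two and has $n_r$ components of type $r$, then
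$$1-\sum_{r\ge1}\chi_r(G)\,\xi^r=\prod_{r\ge1}(1-\xi^r)^{n_r}.$$

*Proof.* Substitute $t=-1$ and $u=-\xi$. By Lemma 3.1, a component of type $r$ gives $1-\xi^r$. Every monomial $u^rt^d$ of $P_G$ has $d\le4r$, so $P_G$ becomes the left-hand side. ∎

**Example 3.3.** We have $P_{C_6}=1+6w+3w^2-y^2$. Thus $\chi_1(C_6)=6-6=0$ and $\chi_2(C_6)=-3+6-2=1$.

### 3.2 Encoding Polynomials

**Definition 3.4.** Let $g\geq1$. A sequence $\mathbf r$ of odd integers $r_1<\dots<r_k<2r_1-1$ is *$g$-separated* if
$$\boldsymbol\alpha\cdot\mathbf r=\boldsymbol\alpha'\cdot\mathbf r\ \Longrightarrow\ \boldsymbol\alpha=\boldsymbol\alpha'\qquad\text{for all }\boldsymbol\alpha,\boldsymbol\alpha'\in\mathbb N^k\text{ with }|\boldsymbol\alpha|\le g.$$
Given such a sequence, we set $\ell_j=3r_j-1$ and, for $\mathbf z\in\mathbb N^k$,
$$G_{\mathbf z}=z_1C_{\ell_1}+\dots+z_kC_{\ell_k}.$$

Such sequences exist for all $k$ and $g$. Choose $0\le e_1<\dots<e_k$ so that different multisets of the $e_j$ of the same size, at most $g$, have different sums. For instance, take $e_j=(g+1)^{j-1}$. Then
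$$r_j=2ge_k+3+2e_j\tag{3.2}$$
is $g$-separated, because an equality $\boldsymbol\alpha\cdot\mathbf r=\boldsymbol\alpha'\cdot\mathbf r$ with $|\boldsymbol\alpha|\le g$ forces $|\boldsymbol\alpha|=|\boldsymbol\alpha'|$.

For the rest of this section, fix a $g$-separated sequence and an integer $D\ge4gr_k$.

**Proposition 3.5.** Let $f\in\mathbb Z[z_1,\dots,z_k]$ have degree at most $g$ and no constant term. One can compute an integer combination $\Lambda_f$ of the forms $\chi_r$, $r\le gr_k$, such that $\Lambda_f(G_{\mathbf z})=f(\mathbf z)$ for all $\mathbf z\in\mathbb N^k$.

*Proof.* For $1\le|\boldsymbol\alpha|\le g$, Corollary 3.2 and separation give
$$\chi_{\boldsymbol\alpha\cdot\mathbf r}(G_{\mathbf z})=(-1)^{|\boldsymbol\alpha|+1}\prod_j\binom{z_j}{\alpha_j}.$$
The polynomial $f$ is an integer combination of these products. ∎

**Proposition 3.6.** The list
$$\sum_{d\le D,\ d\ne2}\beta_{0,d},\qquad\beta_{2,4},\qquad\chi_1,\ \dots,\ \chi_{r_1-1},\qquad\beta_{0,2}-\sum_{j=1}^k\ell_j\chi_{r_j}\tag{3.3}$$
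is lexicographically nonnegative and vanishes on every $G_{\mathbf z}$. If it vanishes on $\Delta$, then $\beta^{\le D}(\Delta)=\beta^{\le D}(G_{\mathbf z})$ for some $\mathbf z$.

*Proof.* The first two forms are nonnegative. If the first vanishes, then $\Delta$ agrees up to degree $D$ with a graph $G$. A vertex of $G$ together with three of its neighbours contributes $ut^4$. So if the second form also vanishes, then $G$ has maximum degree at most two.

By Corollary 3.2, we have $\chi_r(G)=n_r$ whenever $n_s=0$ for all $s\le r/2$. Hence the next forms successively count the components of types $1,\dots,r_1-1$.

If these all vanish, then $\chi_{r_j}(G)=n_{r_j}$ for each $j$. The number $\beta_{0,2}$ counts edges, and a component of type $r_j$ has at least $\ell_j$ edges, with equality only for $C_{\ell_j}$. So the last form is nonnegative. It vanishes exactly when $G$ is some $G_{\mathbf z}$ together with isolated vertices.

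By the same calculation and Lemma 3.1, the whole list vanishes on each $G_{\mathbf z}$. ∎

**Corollary 3.7.** Let $f$ be as in Proposition 3.5, and suppose $f\ge0$ on $\mathbb N^k$. The list (3.3), followed by $\Lambda_f$, cuts out a common face $\mathcal F(f)$ of $\mathcal C^{\le D}$ and $\mathcal D^{\le D}$. This face is generated by the vectors $\beta^{\le D}(G_{\mathbf z})$ with $f(\mathbf z)=0$.

## 4. Faces of Betti Cones

In this section we use Corollary 3.7 to prove three theorems.

**Theorem 4.1.** For a convex cone $\mathcal K\subseteq\mathbb Q^m$ containing $0$, the following are equivalent.

1. $\mathcal K$ is recursively enumerable.
2. $\mathcal K$ is a linear image of a face of $\mathcal C^{\le D}$, for some $D$.
3. $\mathcal K$ is a linear image of a face of $\mathcal D^{\le D}$, for some $D$.

**Theorem 4.2.** For every sufficiently large $D$, no algorithm decides whether a given integer vector lies in $\mathcal C^{\le D}$. The same holds for $\mathcal D^{\le D}$.

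**Theorem 4.3.** The following hold for the cones $\mathcal C_n$, and also for the cones $\mathcal D_n$. In (1) and (2), $n$ is part of the input and is written in unary.

1. Deciding whether a form is nonnegative on the cone is coNP-hard.
2. Unless P = NP, membership in the cone cannot be decided in polynomial time.
3. Any polyhedron which maps linearly onto the cone has $2^{\Omega(n^{1/3})}$ facets.

### 4.1 Proving Theorem 4.1

Suppose $\mathcal K$ is recursively enumerable. By Theorem 2.5, there is an integer polynomial $E'$ in variables $\mathbf z=(\mathbf v,\mathbf v',\mathbf v'')$ with the following property. For $\mathbf v,\mathbf v'\in\mathbb N^m$, we have $\mathbf v-\mathbf v'\in\mathcal K$ if and only if $E'(\mathbf z)=0$ for some vector $\mathbf v''$ of natural numbers.

Set $f=|\mathbf z|\,E'(\mathbf z)^2$, and choose $g\ge\max(1,\deg f)$. The forms $\Lambda_{v_j-v_j'}$, for $1\le j\le m$, map the generators of $\mathcal F(f)$ onto $\mathcal K\cap\mathbb Z^m$. They therefore map $\mathcal F(f)$ onto $\mathcal K$. This proves (2) and (3).

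Conversely, Hochster's Formula makes Betti numbers computable from the characteristic of $\mathbb K$. So both truncated cones are recursively enumerable. A face is the intersection of the cone with the span of that face, which is a rational subspace. Hence faces and their linear images are recursively enumerable. ∎

### 4.2 Proving Theorem 4.2

The difficulty is that the input must now specify every Betti number up to degree $D$. We construct a vector which lies in a face exactly when that face has infinitely many generators. The truncated moment problem on $\mathbb Z^d$ was recently shown to be undecidable [21], and that proof also uses a finite spanning set of known lattice points on a hypersurface.

Let $S$ be the set of points $\mathbf s=(b,z_0,z_1,\dots,z_l)\in\mathbb N^{l+2}$ with $E(b,z_1,\dots,z_l)=0$. The coordinate $z_0$ is unconstrained. For $a\in\mathbb N$, define
$$\tau_a(\mathbf s)=a^3-(a-b)^2|\mathbf s|,\qquad S_a=\{\mathbf s\in S:\tau_a(\mathbf s)\ge0\}.$$
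If $a\in\mathcal H$, then $S_a$ is infinite, since we may take $b=a$ and vary $z_0$. If $a\notin\mathcal H$, then $|\mathbf s|\le a^3$ throughout $S_a$.

In the $k=l+3$ variables $\mathbf z=(\mathbf s,s')$, put
$$f_a=|\mathbf z|\left(E(b,z_1,\dots,z_l)^2+(s'-\tau_a(\mathbf s))^2\right).$$
These polynomials have degree at most some $g$ independent of $a$. Fix a $g$-separated sequence and any $D\ge4gr_k$. The face $\mathcal F(f_a)$ is generated by the vectors
$$v_a(\mathbf s)=\beta^{\le D}\big(G_{(\mathbf s,\tau_a(\mathbf s))}\big),\qquad\mathbf s\in S_a.$$

**The limiting direction.** We have
$$P_{G_{\mathbf z}}=\sum_{\boldsymbol\alpha}\prod_j\binom{z_j}{\alpha_j}\big(P_{C_{\ell_j}}-1\big)^{\alpha_j},$$
and $P_{C_{\ell_j}}-1$ equals $\ell_jw$ plus terms in higher rows. So the entries in row $r$ are polynomials in $\mathbf z$ of degree at most $r$. The part of this row which has degree $r$ in $\mathbf z$ is $(nw)^r/r!$, where $n=\sum\ell_jz_j$.

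Let $\kappa=\lfloor D/2\rfloor$, the last row which occurs in degrees at most $D$. Let $\omega$ be the vector of coefficients of $w^\kappa$ in these degrees. Then
$$\kappa!\,n^{-\kappa}\,\beta^{\le D}(G_{\mathbf z})\longrightarrow\omega\qquad\text{as }|\mathbf z|\to\infty.\tag{4.1}$$
It follows that the list (3.3) vanishes on $\omega$. So does $\Lambda_{f_a}$, because it involves only rows $r\le gr_k<\kappa$. Also $\beta_{0,2}(\omega)=0$ and $\beta_{\kappa-1,2\kappa}(\omega)=1$.

**A spanning set.** Choose a finite set $S^*\subseteq S$ such that every polynomial of degree at most $3\kappa$ which vanishes on $S^*$ vanishes on $S$. This choice is independent of $a$. There is an $a_0$ such that $S^*\subseteq S_a$ for all $a\ge a_0$.

The coordinates of $v_a(\mathbf s)$ are polynomials in $\mathbf s$ of degree at most $3\kappa$. So, for $a\ge a_0$, the sets $v_a(S^*)$ and $v_a(S_a)$ have the same span.

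**The test vector.** For $a\geq a_0$, let $\mu_a$ be the largest value of $\beta_{\kappa-1,2\kappa}(G_{\mathbf z})$ for $\mathbf z\in\{0,\dots,a^3\}^k$. Set
$$\gamma_a=\sum_{\mathbf s\in S^*}v_a(\mathbf s),\qquad\lambda_a=1+\mu_a\,\beta_{0,2}(\gamma_a).$$
The integer vector $\gamma_a+\lambda_a\omega$ is a computable function of $a$.

Suppose $a\in\mathcal H$. By (4.1), $\lambda_a\omega$ is a limit of vectors $\varepsilon v_a(\mathbf s)$, with $\mathbf s\in S_a$ and $\varepsilon$ a positive rational. In particular, it lies in the span of $v_a(S^*)$. For a close enough approximation, $\lambda_a\omega-\varepsilon v_a(\mathbf s)$ is a rational combination of $v_a(S^*)$ with coefficients of absolute value less than $1$. Adding $\gamma_a+\varepsilon v_a(\mathbf s)$ makes every coefficient positive. Hence $\gamma_a+\lambda_a\omega\in\mathcal C^{\le D}$.

Suppose $a\notin\mathcal H$. Then every generator of $\mathcal F(f_a)$ satisfies $\beta_{\kappa-1,2\kappa}\le\mu_a\beta_{0,2}$, while $\gamma_a+\lambda_a\omega$ does not. So this vector is not in $\mathcal F(f_a)$. All the forms which cut out $\mathcal F(f_a)$ vanish on it, so it is not in $\mathcal D^{\le D}$ either.

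A membership algorithm for either cone would therefore decide $\mathcal H$. ∎

### 4.3 Proving Theorem 4.3

Given $k$, choose a prime $p$ between $k$ and $2k$. For $1\le j\le k$, the integers
$$e_j=2p(j-1)+\big((j-1)^2\bmod p\big)$$
have distinct pairwise sums [9]. So (3.2) gives a $2$-separated sequence with $r_k=O(k^2)$.

Let $n\ge\max(8r_k,\sum\ell_j)$, a threshold which is $O(k^3)$, and take $D=n$. Follow the list (3.3) by $\Lambda_f$, where $f=\sum z_j(z_j-1)$. This cuts out a common face $\mathcal F$ of $\mathcal C_n$ and $\mathcal D_n$, generated by the diagrams of the graphs $G_{\mathbf z}$ with $\mathbf z\in\{0,1\}^k$.

For (1), let $H$ be a graph on $\{1,\dots,k-1\}$ and let $1\le\alpha<k$. The polynomial
$$f_H=z_k\Big(\alpha-1-\sum_{j<k}z_j\Big)+\sum_{\{i,j\}\text{ an edge of }H}z_iz_j$$
takes a negative value on $\{0,1\}^k$ if and only if $H$ has an independent set of size $\alpha$. Deciding this is NP-hard.

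Append $\Lambda_{f_H}$ to the list defining $\mathcal F$, and call the result $\Phi_1,\dots,\Phi_s$. The Betti numbers of a complex on $n$ vertices sum to at most $3^n$. So we can compute an integer $B$, with polynomially many digits, which exceeds every $|\Phi_j(\Delta)|$.

On each complex with $n$ vertices, the form $\sum_jB^{s-j}\Phi_j$ has the sign of the first nonzero $\Phi_j$. It is therefore nonnegative on the cone exactly when $f_H\ge0$ on $\{0,1\}^k$. This proves (1).

For (2), intersect the cone with the hyperplane $\sum(-1)^i\beta_{i,d}=1$. The result is the convex hull of the diagrams of the nonzero ideals. Carey [3, Chapter 3] gives a basis for the span of each cone, consisting of diagrams with closed formulae. They come from complete graphs with disjoint edges added for $\mathcal C_n$, and from skeleta of simplices for $\mathcal D_n$.

These diagrams are the vertices of a full-dimensional lattice simplex in our polytope. Within its affine hull, this simplex contains a ball of radius $2^{-n^{O(1)}}$ about its barycentre. The minimum of a form on the polytope is an integer. So, by Theorem 2.6, a polynomial-time membership test would solve the problem in (1) in polynomial time.

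For (3), intersect $\mathcal F$ with the affine subspace on which $\Lambda_{z_k}=1$ and $\Lambda_{z_j(1-z_k)}=0$ for all $j<k$. We obtain the convex hull of the generators with $z_k=1$. The forms $\Lambda_{z_iz_j}$, for $i,j<k$, map this set onto the correlation polytope in $k-1$ variables. So any polyhedron which maps onto the cone has an affine section which maps onto that polytope. By Theorem 2.7 it has at least $1.5^{k-1}$ facets, and we may take $k=\Omega(n^{1/3})$. ∎

## 5. Linear Inequalities

This section is devoted to our main result.

**Theorem 5.1.** There is an integer $D$ such that no algorithm decides whether a given form of degree at most $D$ is nonnegative on all edge ideals. The same holds for Stanley-Reisner ideals.

### 5.1 Motivation

If $f\ge0$ on $\mathbb N^k$, then $\Lambda_f$ is nonnegative on the face generated by the graphs $G_{\mathbf z}$. On a polyhedral cone, such an inequality always extends from the face to the whole cone. On a general cone it need not. The forms (3.3) do not provide an extension, since a large complex with one small defect can make $\Lambda_f$ large while they stay bounded. We need a form which grows with the whole complex as soon as there is a single defect.

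Fix a $g$-separated sequence, and let $\mathcal G$ be the set of polynomials $P_{G_{\mathbf z}}$. For a polynomial $P$ with nonnegative coefficients, let $\|P\|_D$ be the sum of its coefficients in degrees at most $D$. Write $P\equiv_DQ$ if $P$ and $Q$ agree in those degrees.

**Definition 5.2.** Let $\mathcal A$ and $\mathcal B$ be sets of polynomials with nonnegative coefficients. We write $\mathcal A\to\mathcal B$ if, for every $D$, there is a form $\Theta$ such that

1. $\Theta$ vanishes on $\mathcal G$ and is nonnegative on $\mathcal A$;
2. every $P\in\mathcal A$ satisfies either $P\equiv_DQ$ for some $Q\in\mathcal B$, or $\Theta(P)\ge\|P\|_D$.

The degree of $\Theta$ may be much larger than $D$. Since we can rescale $\Theta$, it is enough to obtain $\|P\|_D=O(\Theta(P))$ in (2). Implied constants in this section may depend on fixed parameters such as $D$, but never on the complex or polynomial.

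**Proposition 5.3.** Let $\mathcal A_0$ be the set of all Betti polynomials. Then $\mathcal A_0\to\mathcal G$.

We prove this in stages, using the following lemma.

**Lemma 5.4.** If $\mathcal A\to\mathcal B$ and $\mathcal B\to\mathcal B'$, then $\mathcal A\to\mathcal B'$.

*Proof.* Given $D$, choose $\Theta'$ for $\mathcal B\to\mathcal B'$. Let $D'\ge D$ bound its degree, and let $c$ bound the absolute values of its coefficients. Choose $\Theta''$ for $\mathcal A\to\mathcal B$ at level $D'$, and put $\Theta=\Theta'+(c+1)\Theta''$.

If $P\equiv_{D'}Q$ with $Q\in\mathcal B$, then $\Theta(P)\ge\Theta'(Q)$, so $P$ inherits both conditions from $Q$. Otherwise
$$\Theta(P)\ge-c\|P\|_{D'}+(c+1)\|P\|_{D'}\ge\|P\|_D.$$
∎

We call a monomial *outer* if it is not a product of powers of $x$ and $y$. A monomial of degree $d$ and homological degree $h$ is outer exactly when $d>2h$ or $2d<3h$. Let $\operatorname{Out}_D$ be the form which sums the coefficients of the outer monomials of degree at most $D$. It vanishes on $\mathcal G$, by Lemma 3.1.

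### 5.2 Generators of Higher Degree

Let $\mathcal A_1$ be the set of polynomials $(1+t)^mP_G$, for $m\ge0$ and graphs $G$. These come from the ideals generated in degrees at most two.

**Lemma 5.5.** For all positive integers $a,b,\theta$ there is a $D'$ with the following property. Suppose $\Delta$ has a minimal nonface $W$ with $3\le|W|\le b$. Suppose also that it has a sunflower of $L$ minimal nonfaces, with petals of size $a$ and core $\sigma$ of size at most $b$. Then
$$L^\theta=O(\operatorname{Out}_{D'}(\Delta)).$$

*Proof.* We use induction on $a$. The set $W$ contributes an outer monomial, so we may assume that $L$ is large. After discarding at most $b$ petals, we may assume that no petal meets $W$.

Put $K=\max(\theta,2b+1)$. Call a set of $K$ petals, with union $U$, *split* if some minimal nonface inside $W\cup\sigma\cup U$ meets one of these petals without containing it.

Suppose first that at least half of the sets of $K$ petals are split. This cannot happen if $a=1$. By averaging, there are $K-1$ petals, with union $U'$, such that $\Omega(L)$ further petals $A$ admit a minimal nonface
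$$B_A\subseteq W\cup\sigma\cup U'\cup A\qquad\text{with}\qquad\emptyset\ne B_A\cap A\ne A.$$
The sets $B_A-A$ lie in one set of at most $2b+aK$ vertices. Hence $\Omega(L)$ of the $B_A$ share both the set $B_A-A$ and the number $|B_A\cap A|$. They form a sunflower with smaller petals, and the inductive hypothesis applies with $2b+aK$ in place of $b$.

Now suppose that at least half of the sets of $K$ petals are not split, and let $U$ be the union of such a set. We claim that some set between $U$ and $W\cup\sigma\cup U$ contributes an outer monomial. Different choices of petals give different contributing sets, so the claim yields $\operatorname{Out}_{2b+aK}(\Delta)\ge\frac12\binom LK$, which suffices.

- **Case 1:** $\sigma=\emptyset$ and $a\ge2$. The minimal nonfaces inside $W\cup U$ are exactly $W$ and the $K$ petals. So $W\cup U$ contributes a monomial with $h=K+1$ and $d=|W|+aK>2h$.

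- **Case 2:** $\sigma\ne\emptyset$ or $a=1$. The core $\sigma$ is a face, and the minimal nonfaces of $(\operatorname{link}_\Delta\sigma)_U$ are exactly the $K$ petals. By Lemma 2.2, some set $U\cup\sigma'$ contributes a monomial with $h=K$ and $d=aK+|\sigma'|$.

  If $a=1$, then $2d\le2K+2b<3h$. If $a\ge3$, or if $a=2$ and $\sigma'\ne\emptyset$, then $d>2h$.

  It remains to exclude $a=2$ and $\sigma'=\emptyset$. Here $\sigma\neq\emptyset$, so each petal is a face, and every minimal nonface of $\Delta_U$ is a union of at least two petals. Thus $I_{\Delta_U}$ comes from a squarefree ideal in $K$ variables, with no linear generators, by replacing each variable with the monomial of a petal. This substitution is flat and preserves minimal resolutions. The original quotient ring has positive depth, so its projective dimension is less than $K$. This contradicts $h=K$. ∎

**Proposition 5.6.** We have $\mathcal A_0\to\mathcal A_1$.

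*Proof.* If $\Delta$ has no minimal nonface of size between $3$ and $D$, then $P_\Delta$ agrees up to degree $D$ with a member of $\mathcal A_1$.

Otherwise, let $L$ be the largest number of petals in a sunflower of minimal nonfaces of a common size at most $D$. By Lemma 2.4, the minimal nonfaces of size at most $D$ cover $O(L^D)$ vertices. Hence $\|P_\Delta\|_D=O(L^{D^2})$. By Lemma 5.5 this is $O(\operatorname{Out}_{D'}(\Delta))$, for some $D'$ depending only on $D$. ∎

### 5.3 Reducing to Cycles

Write $c_s=P_{C_{3s-1}}$. For $r\ge2$, let $\mathcal B_r$ be the set of finite products of the polynomials $c_s$ with $s\ge r$ and $p_m(w)$ with $m\ge3$. A factor $p_m(w)$ stands in for a cycle whose length exceeds the degrees under consideration.

Give the factors $P_{C_m}$ and $p_m(w)$ *weight* $\lfloor m/3\rfloor$. Give the polynomial of the path on $m\ge2$ vertices weight $\lfloor(m+1)/3\rfloor$. Each such factor has $m$ at most five times its weight, and at $u=1$ it is bounded coefficientwise by $(1+3t)^m$. So a product $P$ of such factors, with total weight $\nu$, satisfies
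$$\|P\|_D=O\big((1+\nu)^D\big)=O\Big(\sum_{j\le D}\binom{\nu-e}{j}\Big)\tag{5.1}$$
whenever $e\le\nu$ and $e$ is bounded by a fixed constant.

Every $P\in\mathcal A_1$ can be written as
$$P=(1+x)^NQ,\qquad Q=(1+t)^mP_H,$$
where every component of the graph $H$ has at least three vertices. Put $n=1+m+|V(H)|$. Then $\|Q\|_D=O(n^D)$ and $\|P\|_D=O((N+n)^D)$.

Define the *excess* of $u^rt^d$ to be $d-3r$. Thus $t$, $y$ and $x$ have excess $1$, $0$ and $-1$, and every monomial of positive excess is outer.

**Lemma 5.7.** For all $b,\theta$ there is a $D'$ with the following property. If $Q$ contains a monomial of degree at most $b$ and excess $e\ge1$, then its monomials of degree at most $D'$ and excess at least $e$ have coefficient sum $\Omega(n^\theta)$.

*Proof.* Put $J=\max(4\theta,b+2)$ and $D'=b+3J$. Let $\Sigma\ge1$ be the sum in question, and let $W$ be a set which contributes the given monomial.

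Let $\delta$ be the largest of $1$, $m$ and the maximum degree of $H$. Any $J$ missing vertices contribute $t^J$, and a vertex of $H$ with $J$ of its neighbours contributes $ut^{J+1}$. Both monomials have excess at least $J-2\ge e$. So $\Sigma\ge\binom\delta J$.

Choose a maximal family $T_1,\dots,T_L$ of connected three-vertex subsets of $H$ such that $W,T_1,\dots,T_L$ are pairwise disjoint and have no edges between them. Each $T_j$ contributes $y$. So the union of $W$ with any $J$ of them contributes a monomial of excess $e$, and $\Sigma\ge\binom LJ$.

Every vertex of $H$ lies in a connected three-vertex set. By maximality, it is within distance three of $W\cup T_1\cup\dots\cup T_L$. Hence $|V(H)|\le4\delta^3(b+3L)$. With $M=\max(\delta,L)$, we obtain $n=O(M^4)$ and $\Sigma\ge(M/J)^J$. ∎

**Proposition 5.8.** We have $\mathcal A_1\to\mathcal B_2$.

*Proof.* Given $D\ge1$, put $K=2D$. Using square brackets for coefficients, define
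$$\Lambda(P)=\sum_{j=0}^K\big([x^j]P-[y^j]P\big),\qquad\Theta=\Lambda+c\operatorname{Out}_{D'+2K}.$$
Here $D'$ is given by Lemma 5.7 for $b=3K$ and $\theta=3K^2$, and $c$ is a sufficiently large constant. The terms with $j=0$ cancel, so $\Lambda$ is a form of degree $3K$.

Each $c_s$ takes the same value at $(x,y)=(\xi,0)$ as at $(x,y)=(0,\xi)$. Hence $\Theta$ vanishes on $\mathcal G$. We check the remaining conditions in three cases.

**Case 1:** $Q$ has no monomial of positive excess and degree at most $3K$.

Then $m=0$, the graph $H$ has maximum degree at most two, and $H$ has no cycle of length $3r+1\le3K$. For longer cycles of this kind we may replace $P_{C_{3r+1}}$ by $p_{3r+1}(w)$, without changing $P$ up to degree $3K$.

Now $P$ is a product of polynomials $F(x,y)$ with nonnegative coefficients. By Lemma 3.1, the difference $F(\xi,0)-F(0,\xi)$ equals $\xi q_{j-2}(\xi)$ for a path on $j$ vertices, equals $\xi^r$ for $C_{3r}$, and is zero for all other factors. Therefore $\Lambda(P)\ge0$, and for each factor $F$,
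$$P(\xi,0)-P(0,\xi)\succeq\big(F(\xi,0)-F(0,\xi)\big)\prod_{F'\ne F}F'(\xi,0).$$
Here and below, factors are listed with multiplicity.

If $F$ comes from a path, or from $C_{3r}$ with $3r\le D$, then (3.1) shows that the right-hand side is $\succeq\xi^e(1+\xi)^{\nu-e}$. Here $e=1$ or $e=r$ respectively. Since $K-e\ge D$, (5.1) gives $\|P\|_D=O(\Lambda(P))$. If there is no such factor, then $P$ agrees up to degree $D$ with a member of $\mathcal B_2$.

In the remaining two cases $Q$ has a monomial of positive excess and degree at most $3K$. Expanding $(1+x)^N$ and using $y^K=x^Kt^K$, we find
$$\sum_{j\le K}[x^j]P\ge\sum_{j\le K}\binom Nj=\Omega\big((1+N)^K\big)$$
and
$$\sum_{j\le K}[y^j]P=\binom NK\binom mK+O\big((1+N)^{K-1}n^{3K}\big).\tag{5.2}$$

**Case 2:** $m<K$.

The first term of (5.2) is zero. For any $\varepsilon>0$,
$$(1+N)^{K-1}n^{3K}\le\varepsilon(1+N)^K+\varepsilon^{1-K}n^{3K^2}.$$
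Lemma 5.7 gives $\operatorname{Out}_{D'}(P)=\Omega(n^{3K^2})$. Choosing $\varepsilon$ small and then $c$ large, we obtain
$$\Theta(P)=\Omega\big((1+N)^K+n^{3K^2}\big).$$

**Case 3:** $m\ge K$.

Apply Lemma 5.7 to the monomial $t^K$. A monomial of excess at least $K$ remains outer when multiplied by $x^j$ with $j<K$. Hence
$$\operatorname{Out}_{D'+2K}(P)=\Omega\big((1+N)^{K-1}n^{3K}\big).$$
We also have $\binom mK\le1+(K+1)\binom m{K+1}$. Since $x^Kt^{K+1}$ is outer, it follows that
$$\binom NK\binom mK\le[x^K]P+(K+1)\operatorname{Out}_{D'+2K}(P).$$
So, for large $c$, (5.2) gives $\Theta(P)=\Omega((1+N)^{K-1}n^{3K})$.

In Cases 2 and 3 we conclude that $\Theta(P)=\Omega((N+n)^D)$, as required. ∎

### 5.4 Selecting the Cycle Lengths

**Proposition 5.9.** We have $\mathcal B_r\to\mathcal B_{r+1}$ for $2\le r<r_1$, and $\mathcal B_{r_1}\to\mathcal G$.

*Proof.* Let $P\in\mathcal B_r$ be a product of factors $F$ with total weight $\nu$. Substitute $x=w-y$, and write $P=\sum_jP_j(w)y^j$. Apart from the constant term of $P_0$, each coefficient of each $P_j$ is a fixed form evaluated on $P$.

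In these coordinates,
$$c_s=p_{3s-1}(w)+wy^{s-1}-y^s.$$
Let $p_F(w)$ be the part of $F$ which does not involve $y$, and put $\Pi_F=\prod_{F'\ne F}p_{F'}$. A product of terms involving $y$ from two factors is divisible by $y^{2r-2}$. Hence
$$P_j=w\sum_{F=c_{j+1}}\Pi_F-\sum_{F=c_j}\Pi_F\qquad\text{for }1\le j<2r-2.\tag{5.3}$$

For each claim we define a polynomial $T(w)$, and let $\Theta$ be the sum of its coefficients up to $w^{D+1}$.

For $r<r_1$, take
$$T=P_{r-1}=w\sum_{F=c_r}\Pi_F.$$
This vanishes on $\mathcal B_{r+1}$, which contains $\mathcal G$. If some factor is $c_r$, then $T\succeq w(1+w)^{\nu-r+1}$, and (5.1) applies. If no factor is $c_r$, then $P\in\mathcal B_{r+1}$.

For $r=r_1$, take
$$T=w\,\frac{dP_0}{dw}-\sum_{j=1}^k\frac{dp_{\ell_j}}{dw}\,P_{r_j-1}.$$
Since $r_k-1<2r_1-2$, we can use (5.3) to obtain
$$T=w\sum_{F\notin\{c_{r_1},\dots,c_{r_k}\}}\frac{dp_F}{dw}\,\Pi_F\;+\;\sum_{j=1}^k\frac{dp_{\ell_j}}{dw}\sum_{F=c_{r_j-1}}\Pi_F.$$
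All the terms have nonnegative coefficients. If every factor is one of the $c_{r_j}$, then $P\in\mathcal G$, and both sums are empty because the $r_j$ are odd. Otherwise the first sum gives $T\succeq w(1+w)^{\nu-1}$, and (5.1) applies. ∎

Proposition 5.3 now follows from Lemma 5.4 and the chain
$$\mathcal A_0\to\mathcal A_1\to\mathcal B_2\to\dots\to\mathcal B_{r_1}\to\mathcal G.$$

### 5.5 Proving Theorem 5.1

For $a\in\mathbb N$, set
$$f_a(z_0,\dots,z_l)=z_0\big(E(a,z_1,\dots,z_l)^2-1\big).$$
This polynomial is nonnegative on $\mathbb N^{l+1}$ if and only if $a\notin\mathcal H$. It has no constant term, and its degree is at most some $g$ independent of $a$.

Fix a $g$-separated sequence of length $k=l+1$. Let $\Theta$ be the form given by Proposition 5.3 at level $D_0=4gr_k$. Let $M_a$ be the largest absolute value of a coefficient of $\Lambda_{f_a}$, and define
$$\Psi_a=\Lambda_{f_a}+M_a\Theta.$$
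Since $\Theta$ is one fixed form, $\Psi_a$ is computable from $a$, and its degree is bounded independently of $a$.

If $a\in\mathcal H$, then $\Psi_a(G_{\mathbf z})=f_a(\mathbf z)<0$ for some $\mathbf z$. So $\Psi_a$ is negative on an edge ideal.

Suppose $a\notin\mathcal H$, and let $\Delta$ be any complex. If $P_\Delta\equiv_{D_0}P_{G_{\mathbf z}}$ for some $\mathbf z$, then $\Psi_a(\Delta)\ge f_a(\mathbf z)\ge0$. Otherwise
$$M_a\Theta(\Delta)\ge M_a\|P_\Delta\|_{D_0}\ge|\Lambda_{f_a}(\Delta)|.$$
So $\Psi_a$ is nonnegative on every Stanley-Reisner ideal.

An algorithm for either class of ideals would therefore decide $\mathcal H$. ∎

### 5.6 Concluding Remarks

Boij and Söderberg began with Cohen-Macaulay modules, so one might hope that a hypothesis of this kind would restore decidability. It does not.

**Corollary 5.10.** Theorems 4.2 and 5.1 remain true for each of the following classes:

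- edge ideals of bipartite planar graphs;
- all proper monomial ideals;
- Artinian monomial ideals;
- Cohen-Macaulay Stanley-Reisner ideals;
- Gorenstein Stanley-Reisner ideals.

*Proof.* Polarisation preserves Betti diagrams. So both proofs apply to any class of monomial ideals which realises every vector $\beta^{\le D}(G_{\mathbf z})$.

The graphs $G_{\mathbf z}$ are planar, and they are bipartite because each $\ell_j$ is even. For the Artinian case, add the $(D+1)$st powers of the variables.

For the last two cases, let $\Delta$ be a complex other than a full simplex, with Alexander dual $\Delta^*$. The ideal
$$I_\Delta(X)+I_{\Delta^*}(Y)+\langle X_1Y_1,\dots,X_nY_n\rangle$$
defines the Bier sphere of $\Delta$ [20, Section 5.6], and so is Gorenstein. Replace each $Y_i$ by a product of $D+1$ new variables. The result is squarefree and Gorenstein, and its generators of degree at most $D$ are those of $I_\Delta$. ∎

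## 6. Future Directions

The degrees produced by our proofs are very large, and we have not tried to reduce them.

**Question 6.1.** For which $D$ can the cones $\mathcal C^{\le D}$ and $\mathcal D^{\le D}$ be described explicitly?

The graphs $G_{\mathbf z}$ have unbounded regularity, whereas the diagrams of edge ideals of regularity two are classified [7].

**Question 6.2.** Does Theorem 5.1 hold for edge ideals of some bounded regularity?

Our lower bounds on $\Theta$ rely on Hochster's Formula, and say nothing about ideals which are not monomial.

**Question 6.3.** Is it decidable whether a form is nonnegative on all graded ideals, in any number of variables?
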